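\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Wr}{\mathbin{\mathrm{wr}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}

\title{Arc-types and the structure of vertex-stabilisers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a finite connected graph of valency $d$, and let $G$ be a vertex-transitive
group of automorphisms of $X$. The stabiliser $G_v$ of a vertex can have arbitrarily large
order. In this paper, we show that its generalised Fitting height is nevertheless at most
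$2\log_2 \pi$, where $\pi$ is the product of the summands of the arc-type, and so is at most
$2\log_2 d$ when $G$ is arc-transitive. No assumption is made about the local action.
Equality can occur whenever all the arc-orbits are self-paired and the summands are powers of $4$
greater than $1$. Then we find the largest possible height for every valency: it is $d$
if $d \equiv 0$ or $3$ mod $4$, and $d-1$ otherwise. The upper bounds come from a theorem on
the characteristic subgroups shared by a finite group and a subgroup of given index.
Also we show that a Sylow $p$-subgroup of $G_v$ has order at most $d^{\,8r^3}$, where $r$
is the largest rank of its elementary abelian normal subgroups.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Much of what is known about vertex-transitive graphs rests on information about the
stabiliser of a vertex. The model for this is Tutte's theorem \cite{Tutte}, that in a finite
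connected arc-transitive graph of valency $3$, at most $48$ automorphisms fix a given vertex.
Theorems of this kind are what make it possible to classify graphs with prescribed
symmetry, and to compile lists of small examples.

Let $X$ be a finite connected graph of valency $d$, and let $G$ be a vertex-transitive
group of automorphisms of $X$. The permutation group induced by the stabiliser $G_v$ on the
neighbours of the vertex $v$ is called the \emph{local action}. Weiss \cite{Weiss} conjectured
that $|G_v|$ is bounded in terms of $d$ when the local action is primitive.
A basic tool in that case is the Thompson--Wielandt theorem
\cite{Thompson,WielandtNotes,Gardiner}, by which the elements of $G$ that fix all the
neighbours of two adjacent vertices form a group of prime-power order. This puts a
limit on how far $G_v$ can be from being nilpotent.

Neither statement holds for arbitrary local actions. The graphs of Praeger and Xu \cite{PX}
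show that $|G_v|$ is unbounded for arc-transitive graphs of valency $4$.
Spiga \cite{SpigaTW} extended the Thompson--Wielandt theorem to a wider class of local
actions, but also showed that its conclusion fails in general.
So it is natural to ask which features of $G_v$ are controlled by the valency in
\emph{every} vertex-transitive graph. Spiga has asked whether the exponent is such
a feature; see \cite{PTV}, where this is confirmed for $d = 3$.
Xie and Zhang \cite{XZ} recently characterised the stabilisers in half-arc-transitive graphs
of valency $2k$, by the existence of a suitable isomorphism between two subgroups of index $k$,
and here too one would like to know what that says about the structure of the group.

A convenient language for such questions was introduced by Conder, Pisanski and
\v{Z}itnik \cite{CPZ}. Each orbit of $G$ on arcs is \emph{paired} with the orbit formed by
the reversed arcs, and the \emph{arc-type} of $G$ is the expression
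\begin{equation}\tag{$\dagger$}\label{arctype}
d \ = \ n_1 + \dots + n_t + (m_1+m_1) + \dots + (m_s+m_s),
\end{equation}
in which the $n_i$ count the arcs at $v$ in the self-paired orbits, and the bracketed terms
count those in the remaining pairs of orbits. The arc-type of $X$ is that of $\Aut(X)$.
They proved that all expressions of this form other than $1+1$ and $(1+1)$ are arc-types
of graphs, and later Conder and Poznanovi\'c \cite{CP} realised them by Cayley graphs.

In this paper, we show that the arc-type controls the \emph{generalised Fitting height}
$h(G_v)$, which we will call simply the \emph{height}. For a soluble group, this is the
smallest length of a normal series with nilpotent factors; the general definition is
recalled in Section \ref{sec:prelims}. We prove that if $G$ has arc-type (\ref{arctype}), then
$$
h(G_v) \ \le \ 2\log_2 \big(n_1 \cdots n_t \, m_1^2 \cdots m_s^2\big).
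$$
In particular, the stabiliser in an arc-transitive graph of valency $d$ has height at most
$2\log_2 d$. By comparison, a permutation group of degree $d$ can have height of order
$\log d$. Thus the kernel of the local action, however large, costs only a constant
factor in the bound. We do not know of any earlier bound on $h(G_v)$ in terms of $d$ that is
valid for all local actions.

Then as our main theorem (Theorem \ref{thm:main}), we determine the largest height of a
vertex-stabiliser in a connected vertex-transitive graph of valency $d$, for every $d$.
It is $d$ when $d \equiv 0$ or $3$ mod $4$, and $d-1$ otherwise. We also show that the
logarithmic bound is attained for every arc-type $4^{a_1} + \dots + 4^{a_t}$ with all $a_i \ge 1$.

The key step is purely group-theoretic. We attach to every finite group $H$ a sequence of
characteristic subgroups $W_1(H), W_2(H), \dots$, of which exactly the first $h(H)$ are
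non-trivial. We prove that if $A$ is any subgroup of index $n$ in $H$, then $W_j(A) = W_j(H)$ for all
but at most $2\log_2 n$ values of $j$. The proof is based on a property of residuals of subnormal
subgroups that goes back to Wielandt \cite{Wielandt}, and which also underlies the
Thompson--Wielandt theorem. A related result is the theorem of Doerk \cite{Doerk}, that the
heights of a soluble group and a maximal subgroup differ by at most $2$.
For graphs we need more than a comparison of heights, namely subgroups that coincide.

The height gives no information about $p$-groups, and so we prove a second theorem that does.
If a Sylow $p$-subgroup $P$ of $G_v$ has no elementary abelian normal subgroup of rank greater
than $r$, then $|P| \le d^{\,8r^3}$. Hence the only way in which the conclusion of Tutte's
theorem can fail, for any arc-type, is through the presence of large elementary abelian subgroups,
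as in the graphs of Praeger and Xu. We do not settle Spiga's question on the exponent.
We note in Section \ref{sec:sylow} that it reduces to the case where $G_v$ is a $p$-group.

The classification of finite simple groups is used only in Lemma \ref{lem:perm}, where we bound
the height of a permutation group.

\section{Preliminaries}
\label{sec:prelims}

All groups and graphs in this paper are finite, and graphs are simple and have at least one edge.
We write $V(X)$ and $E(X)$ for the vertex-set and edge-set of $X$, and $G_{vw}$ for the
stabiliser of the arc $(v,w)$ in a subgroup $G$ of $\Aut(X)$. If $G$ is vertex-transitive, then
the summands of its arc-type are the indices $|G_v:G_{vw}|$, one for each orbit of $G$ on arcs.

A \emph{Fitting formation} is a non-empty class $\cF$ of groups that is closed under taking
normal subgroups, homomorphic images, products of normal subgroups, and subdirect products.
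Every group $H$ then has a largest normal subgroup $H_\cF$ lying in $\cF$, called the \emph{radical},
and a smallest normal subgroup $H^\cF$ with quotient in $\cF$, called the \emph{residual}.
If $N$ is normal in $H$, then
$$
N_\cF = N \cap H_\cF, \qquad N^\cF \le H^\cF \qquad \hbox{and} \qquad (H/N)^\cF = H^\cF N/N.
$$
A reference for these notions is \cite{DH}. The following is the form of Wielandt's observation
that we need.

\begin{Lemma} \label{lem:wielandt}
Let $\cF$ be a Fitting formation, let $U$ be a subnormal subgroup of $H$, and let $K$ be a
normal subgroup of $H$ that lies in $\cF$. Then $(UK)^\cF = U^\cF$.
\end{Lemma}
\begin{proof}
Take a series $U = U_0 \trianglelefteq U_1 \trianglelefteq \dots \trianglelefteq U_s = UK$.
For $i < s$ we have $U_{i+1} = U_i(U_{i+1} \cap K)$. Here $U_{i+1} \cap K$ is normal in $U_{i+1}$,
and lies in $\cF$ because it is subnormal in $K$. Hence $U_{i+1}/U_i^\cF$ is a product of two
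normal subgroups in $\cF$, and so $U_{i+1}^\cF \le U_i^\cF$. The reverse inclusion holds
because $U_i$ is normal in $U_{i+1}$.
\end{proof}

A group is \emph{quasinilpotent} if each of its elements induces an inner automorphism on each
chief factor. These groups form a Fitting formation, which contains all nilpotent groups and all
simple groups, and is closed under central extensions. The corresponding radical of $H$ is the
generalised Fitting subgroup $F^*(H)$. It is the product of the Fitting subgroup and the components
of $H$, and it contains its own centraliser; see \cite[Section X.13]{HB}.

Now define $F_0(H) = 1$ and $F_{j}(H)/F_{j-1}(H) = F^*(H/F_{j-1}(H))$ for $j \ge 1$.
The \emph{height} $h(H)$ is the least $j$ for which $F_j(H) = H$, and the quotients
$F_j(H)/F_{j-1}(H)$ for $1 \le j \le h(H)$ are the \emph{layers} of $H$.
Dually, let $R_0(H) = H$, and let $R_j(H)$ be the quasinilpotent residual of $R_{j-1}(H)$.
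Each of the conditions $F_j(H) = H$ and $R_j(H) = 1$ is equivalent to the existence of a normal
series of length at most $j$ with quasinilpotent factors. It follows that the class $\cQ_j$ of groups
of height at most $j$ is a Fitting formation, with radical $F_j(H)$ and residual $R_j(H)$.
Also $h(H) \le h(N) + h(H/N)$ for every normal subgroup $N$ of $H$.

By a \emph{characteristic rule} we mean a rule $W$ that assigns to each group $H$ (or to each
soluble group $H$) a subgroup $W(H)$, in a way that is preserved by isomorphisms.
The connection with graphs is made by a familiar argument.

\begin{Lemma} \label{lem:rule}
Let $X$ be a connected graph, let $G \le \Aut(X)$, and let $W$ be a characteristic rule such that
$W(G_{vw}) = W(G_v)$ for one arc $(v,w)$ from each arc-orbit of $G$.
Then $W(G_v) = 1$ for every vertex $v$.
\end{Lemma}
\begin{proof}
By conjugation, the equality holds for every arc, and so $W(G_v) = W(G_{vw}) = W(G_w)$ whenever
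$v$ and $w$ are adjacent. Since $X$ is connected, the subgroup $W(G_v)$ does not depend on $v$,
and therefore it fixes every vertex.
\end{proof}

\section{Characteristic subgroups shared with a maximal subgroup}
\label{sec:maximal}

For every group $H$ and every integer $j \ge 1$, we define
$$
W_j(H) = R_{j-1}(F_j(H)).
$$
Each $W_j$ is a characteristic rule. Also $W_j(H)$ is trivial precisely when $F_j(H) = F_{j-1}(H)$,
and so
\begin{equation} \label{eq:nontrivial}
W_j(H) \ne 1 \quad \hbox{if and only if} \quad j \le h(H).
\end{equation}
If $A$ is a subgroup of $H$, then we say that $j$ is \emph{exceptional} for $(H,A)$ if
$W_j(A) \ne W_j(H)$, and we denote the number of such $j$ by $e(H,A)$. Clearly
\begin{equation} \label{eq:additive}
e(H,A) \le e(H,B) + e(B,A) \quad \hbox{whenever} \ A \le B \le H,
\end{equation}
and this allows us to concentrate on maximal subgroups.

For the rest of this section, $A$ is a maximal subgroup of $H$, and $N$ is its core (the largest
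normal subgroup of $H$ contained in $A$). Also $k$ is the least integer for which
$F_k(H) \not\le N$, and $K = F_k(H)$. Note that $H = AK$, by the maximality of $A$.
Hence if $B$ is normal in $A$, then $BK$ is normal in $H$.

We show that all the exceptional values are close to $k$. We begin with the values below $k$.

\begin{Lemma} \label{lem:low}
If $j \le k-2$, then $F_j(A) = F_j(H)$, and so $j$ is not exceptional for $(H,A)$.
\end{Lemma}
\begin{proof}
We have $F_j(H) = F_j(N) = F_j(A) \cap N$, and so it suffices to show that $F_j(A) \le N$.
Suppose not, and let $C/F_j(N)$ be the centraliser of $N/F_j(N)$ in $H/F_j(N)$.
Then $C$ is normal in $H$. Since $[F_j(A),N] \le F_j(A) \cap N = F_j(N)$, we have $F_j(A) \le C$,
and therefore $C \not\le N$.

Choose a chief factor $M/(C \cap N)$ of $H$ with $M \le C$. The subgroup $(C \cap N)/F_j(N)$ is
central in $M/F_j(N)$, and the quotient by it is a direct product of simple groups.
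Hence $M/F_j(N)$ is quasinilpotent, and $M \le F_{j+1}(H)$. But $M \not\le N$ and $j+1 < k$,
which contradicts the choice of $k$.
\end{proof}

For the values above $k$, we use the following criterion.

\begin{Lemma} \label{lem:high}
Suppose that $\ell \ge k$, and that $R_\ell(BK) = R_\ell(B)$ for every normal subgroup $B$ of $A$.
Then no integer $j > \ell$ is exceptional for $(H,A)$.
\end{Lemma}
\begin{proof}
The hypothesis gives $R_i(BK) = R_i(B)$ for all $i \ge \ell$. Taking $B = F_j(A)$ and $i = j$, we find
that $F_j(A)K$ has height at most $j$, and so lies in $F_j(H)$.
Next take $B = A \cap F_j(H)$. Then $BK = F_j(H)$, because $H = AK$ and $K \le F_j(H)$, and so
$R_j(B) = 1$, which gives $B \le F_j(A)$. Thus $F_j(H) = F_j(A)K$.
Finally, taking $B = F_j(A)$ and $i = j-1$ gives $W_j(H) = W_j(A)$.
\end{proof}

\begin{Proposition} \label{prop:maximal}
Let $u = h(A/N)$. Then every exceptional value $j$ for $(H,A)$ satisfies $k-1 \le j \le k+u$.
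In particular, $e(H,A) \le u+2$.
\end{Proposition}
\begin{proof}
Let $B$ be a normal subgroup of $A$, and put $U = R_u(B)$. Since $BN/N$ is normal in $A/N$, it has
height at most $u$, and so $U \le N$. Also $U$ is normal in $A$, and hence in $N$, and therefore
$U$ is subnormal in $H$.

Both $B$ and $BK$ map onto $BK/K$, and so $R_u(BK)K = UK$. Since $K$ lies in $\cQ_k$, two applications
of Lemma \ref{lem:wielandt} give
$$
R_{k+u}(BK) = R_k(R_u(BK)K) = R_k(UK) = R_k(U) = R_{k+u}(B).
$$
The result now follows from Lemma \ref{lem:low}, and Lemma \ref{lem:high} with $\ell = k+u$.
\end{proof}

In one case, where $u = 3$, we need to do slightly better.

\begin{Lemma} \label{lem:five}
If $|H:A| = 5$ and $H/N \cong S_5$, then $e(H,A) \le 4$.
\end{Lemma}
\begin{proof}
We use bars to denote images modulo $F_{k-1}(H)$, which is contained in $N$.
Since $\overline{K}$ is quasinilpotent, so is $KN/N$, and therefore $KN/N \cong A_5$.
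Hence some component $E$ of $\overline{K}$ is not contained in the normal subgroup
$\overline{K \cap N}$. This component centralises $\overline{K \cap N}$, and
$\overline{K} = E\,(\overline{K \cap N})$.

Let $D = K \cap A$. Then $\overline{D}$ is the product of the two normal subgroups
$E \cap \overline{D}$ and $\overline{K \cap N}$. The first is a central extension of $A_4$, and the
second is quasinilpotent, and so $h(\overline{D}) \le 2$. Thus $D$ is a normal subgroup of $A$
of height at most $k+1$.

Now let $B$ be a normal subgroup of $A$. Since $|H:KN| = 2$, we have $R_1(B) \le KN \cap A = DN$.
It follows that $R_1(B)D = UD$, where $U = R_1(B)D \cap N$. This subgroup $U$ is normal in $A$ and
subnormal in $H$, and $R_1(BK)K = R_1(B)K = UK$.
Applying Lemma \ref{lem:wielandt} with $\cF = \cQ_{k+1}$, first to $D$ in $A$ and then to $K$ in $H$,
we obtain
$$
R_{k+2}(B) = R_{k+1}(U) = R_{k+2}(BK).
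$$
By Lemmas \ref{lem:low} and \ref{lem:high}, every exceptional $j$ satisfies $k-1 \le j \le k+2$.
\end{proof}

\section{Subgroups of arbitrary index}
\label{sec:index}

The group $A/N$ in Proposition \ref{prop:maximal} is a point-stabiliser in a permutation group of
degree $|H:A|$. Accordingly, we need a bound on the height of a permutation group.
We deduce one from a theorem of Glasby, Praeger, Rosa and Verret \cite[Theorem 1.3]{GPRV}, which
states that the composition length $c$ of a primitive permutation group of degree $m \ge 2$ satisfies
\begin{equation} \label{eq:gprv}
c \le \tfrac{8}{3}\log_2 m - \tfrac{4}{3}.
\end{equation}

\begin{Lemma} \label{lem:perm}
If $L$ is a permutation group of degree $m$, then $h(L) \le \frac{3}{2}\log_2 m$.
\end{Lemma}
\begin{proof}
This is clear for $m \le 3$, and so we suppose $m \ge 4$ and use induction.
If $L$ is intransitive, then it is a subdirect product of groups of smaller degree, and the bound
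follows. Suppose $L$ preserves a partition into $a$ blocks of size $b$, where $1 < a < m$.
Then the kernel of the action on the blocks is a subdirect product of groups of degree $b$, and so
$h(L) \le \frac{3}{2}\log_2 a + \frac{3}{2}\log_2 b$. Hence we may assume that $L$ is primitive.

Let $h = h(L)$, and let $c$ be the composition length of $L$. If the $i$-th layer of $L$ is a simple
group $T$, possibly of prime order, then $L/F_i(L)$ embeds in $\Out(T)$.
If $\Out(T)$ is abelian, then this forces $i \ge h-1$. Otherwise $T$ is non-abelian, and all later
layers are soluble, because $\Out(T)$ is soluble by the classification of finite simple groups.
Hence at most one of the first $h-2$ layers is simple, and so $c \ge 2h-3$.
Moreover, $c \ge 2h-2$ if $\Out(T)$ is abelian for every composition factor $T$ of $L$.

When $m \ge 32$, the first of these inequalities and (\ref{eq:gprv}) give
$$
h \le \tfrac{4}{3}\log_2 m + \tfrac{5}{6} \le \tfrac{3}{2}\log_2 m.
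$$
When $m < 32$, the list of primitive groups (see \cite[Appendix B]{DM}) shows that a composition
factor $T$ with $\Out(T)$ non-abelian occurs only for $m = 21$ and
${\rm PSL}(3,4) \le L \le {\rm P}\Gamma{\rm L}(3,4)$, and then $h \le 3$.
In all other cases the second inequality applies, and gives
$h \le \frac{4}{3}\log_2 m + \frac{1}{3} \le \frac{3}{2}\log_2 m$, since $m \ge 4$.
\end{proof}

We can now prove the group-theoretic result on which our upper bounds depend.

\begin{Theorem} \label{thm:index}
Let $A$ be a subgroup of index $n$ in a finite group $H$. Then $W_j(A) = W_j(H)$ for all but at most
$2\log_2 n$ positive integers $j$.
\end{Theorem}
\begin{proof}
By (\ref{eq:additive}) and induction on $n$, we may assume that $A$ is maximal in $H$.
Let $N$ be its core, and let $u = h(A/N)$. Since $A/N$ has a faithful action of degree $n-1$,
Lemma \ref{lem:perm} gives $u \le \frac{3}{2}\log_2(n-1)$.

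If $n \ge 16$, then $u+2 \le 2\log_2 n$. For smaller $n$ other than $5$, the same inequality
can be read from the following table:
$$
\begin{array}{|l|c|c|c|c|c|c|}
\hline
n & \ 2 \ & \ 3 \ & \ 4 \ & 6,7 & 8,\dots,11 & 12,\dots,15 \\ \hline
\lfloor \frac{3}{2}\log_2(n-1) \rfloor & 0 & 1 & 2 & 3 & 4 & 5 \\ \hline
\lfloor 2\log_2 n \rfloor & 2 & 3 & 4 & 5 & 6 & 7 \\ \hline
\end{array}
$$
In these cases the result follows from Proposition \ref{prop:maximal}.
Finally, if $n = 5$, then either $A/N$ is a proper subgroup of $S_4$, so that $u \le 2$, or else
Lemma \ref{lem:five} applies. In both cases $e(H,A) \le 4 < 2\log_2 5$.
\end{proof}

\begin{Corollary} \label{cor:common}
If $A \le H$ and $h(H) > 2\log_2|H:A|$, then some non-trivial subgroup of $A$ is characteristic
in both $A$ and $H$.
\end{Corollary}
\begin{proof}
Some $j \le h(H)$ is not exceptional, and then $W_j(H) \ne 1$ by (\ref{eq:nontrivial}).
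\end{proof}

\section{Heights of vertex-stabilisers}
\label{sec:upper}

We first give the bound for graphs in a form that needs no transitivity at all.

\begin{Theorem} \label{thm:graph}
Let $X$ be a connected graph, let $G \le \Aut(X)$, and let $(v_1,w_1), \dots, (v_q,w_q)$ be
representatives of the orbits of $G$ on arcs. Then for every vertex $v$,
$$
h(G_v) \ \le \ \sum_{i=1}^q \big\lfloor\, 2\log_2 |G_{v_i}:G_{v_iw_i}| \,\big\rfloor .
$$
\end{Theorem}
\begin{proof}
If $1 \le j \le h(G_v)$, then $W_j(G_v) \ne 1$ by (\ref{eq:nontrivial}), and so by
Lemma \ref{lem:rule}, the integer $j$ is exceptional for at least one of the pairs
$(G_{v_i},G_{v_iw_i})$. Now apply Theorem \ref{thm:index}.
\end{proof}

\begin{Corollary} \label{cor:arctype}
Let $G$ be a vertex-transitive group of automorphisms of a connected graph of valency $d$,
with arc-type {\rm (\ref{arctype})}. Then
$$
h(G_v) \ \le \ \sum_{i=1}^t \lfloor 2\log_2 n_i \rfloor + 2\sum_{j=1}^s \lfloor 2\log_2 m_j \rfloor
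\ \le \ d .
$$
In particular, if $G$ is arc-transitive, then $h(G_v) \le 2\log_2 d$.
\end{Corollary}
\begin{proof}
The first inequality is Theorem \ref{thm:graph}. The second holds because
$\lfloor 2\log_2 n \rfloor \le n$ for every positive integer $n$.
\end{proof}

Similarly, if $G$ is edge-transitive but not vertex-transitive, and the two valencies are $m$ and $n$,
then every vertex-stabiliser has height at most $2\log_2(mn)$.

To find when the height can equal the valency, we need a separate estimate for small summands.
It comes from applying the same idea to the $3$-length.

\begin{Lemma} \label{lem:small}
Let $G$ be a vertex-transitive group of automorphisms of a connected graph. Suppose that every
summand of the arc-type of $G$ is at most $4$, and let $a_n$ be the number of summands (bracketed
or not) that are equal to $n$. Then $h(G_v) \le 2a_3 + 4a_4 + 1$.
\end{Lemma}
\begin{proof}
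An element of $G$ of prime order $p \ge 5$ that fixes a vertex must fix all of its neighbours, and
then by connectedness it would fix every vertex. Hence $G_v$ is a $\{2,3\}$-group, and is soluble
by Burnside's theorem. If its $3$-length is $\ell$, then it has a normal series with $2\ell+1$
factors of prime-power order, and so $h(G_v) \le 2\ell+1$. We show that $\ell \le a_3+2a_4$.

Let $\cL_j$ be the Fitting formation of soluble groups of $3$-length at most $j$.
For a soluble group $H$ and $j \ge 1$, let $T_j(H)$ be the $\cL_{j-1}$-residual of the radical
$H_{\cL_j}$. Then $T_j(G_v) \ne 1$ for $1 \le j \le \ell$.

Suppose $M$ is a normal subgroup of prime index $p$ in $H$. Then $T_j(M) \le T_j(H)$.
If $p \ne 3$, then $H_{\cL_j}/T_j(M)$ has a normal subgroup in $\cL_{j-1}$ of index coprime to $3$,
and so it lies in $\cL_{j-1}$ itself. Thus $T_j(M) = T_j(H)$ for all $j$.
If $p = 3$, then let $k$ be least such that $H_{\cL_k} \not\le M$.
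For $j < k$ we have $H_{\cL_j} = M_{\cL_j}$, while for $j > k$ we have
$H_{\cL_j} = M_{\cL_j}H_{\cL_k}$, and so by Lemma \ref{lem:wielandt}, we find that $T_j(M) = T_j(H)$
for all $j \ne k$. It follows by induction that if $N$ is normal in $H$, and $3^b$ is the largest
power of $3$ dividing $|H:N|$, then $T_j(N) = T_j(H)$ for all but at most $b$ values of $j$.

Now let $(v,w)$ be an arc with $|G_v:G_{vw}| = n$, and let $N$ be the core of $G_{vw}$ in $G_v$.
Then $|G_v:N|$ divides $n!$, and $|G_{vw}:N|$ divides $(n-1)!$. Comparing both groups with $N$,
we see that the number of $j$ with $T_j(G_{vw}) \ne T_j(G_v)$ is $0$ when $n \le 2$, at most $1$ when
$n = 3$, and at most $2$ when $n = 4$. Hence $\ell \le a_3+2a_4$, by Lemma \ref{lem:rule}.
\end{proof}

\begin{Corollary} \label{cor:equality}
In the situation of Corollary {\rm \ref{cor:arctype}}, if $h(G_v) = d$, then $d \equiv 0$ or $3$
{\rm mod} $4$.
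\end{Corollary}
\begin{proof}
Since $\lfloor 2\log_2 n \rfloor < n$ for $n = 1$ and for all $n \ge 5$, every summand of the
arc-type is $2$, $3$ or $4$. By Lemma \ref{lem:small} we have
$2a_2+3a_3+4a_4 = d \le 2a_3+4a_4+1$, and so $a_2 = 0$ and $a_3 \le 1$.
\end{proof}

\section{Sylow subgroups of vertex-stabilisers}
\label{sec:sylow}

In this section, $G$ is a vertex-transitive group of automorphisms of a connected graph $X$ of
valency $d$, and $P$ is a Sylow $p$-subgroup of $G_v$.

Let $\Delta$ be a set of representatives of the orbits of $P$ on the neighbours of $v$.
By vertex-transitivity and Sylow's theorem, for each $w \in \Delta$ we can choose $g_w \in G$ that
takes $w$ to $v$ and conjugates $P_w$ into $P$. Let $G_0$ be the subgroup generated by $P$ and
these elements.

\begin{Lemma} \label{lem:sylow}
No non-trivial subgroup of $P$ is normal in $G_0$. Moreover, $P$ is the vertex-stabiliser in a
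vertex-transitive group of automorphisms of a connected graph of valency at most $2d$.
\end{Lemma}
\begin{proof}
The orbit of $v$ under $G_0$ contains all the neighbours of $v$, and so by connectedness it is $V(X)$.
Hence a normal subgroup of $G_0$ that fixes $v$ is trivial.

It follows that $G_0$ acts faithfully on the right cosets of $P$ in $G_0$. Join $Px$ to $Py$ whenever
$xy^{-1} \in Pg_w^{\pm 1}P$ for some $w \in \Delta$. This gives a connected graph that is preserved by
$G_0$. Each of the double cosets $Pg_wP$ and $Pg_w^{-1}P$ consists of at most $|P:P_w|$ cosets of $P$,
and so the valency is at most $2\sum_{w \in \Delta} |P:P_w| = 2d$.
\end{proof}

Only primes $p \le d$ can divide $|G_v|$, by the argument at the start of the proof of
Lemma \ref{lem:small}. Hence Lemma \ref{lem:sylow} shows that the exponent of $G_v$ is bounded in terms
of the valency in general, if it is so bounded whenever $G_v$ has prime-power order.
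We are not able to decide that case, but we can bound the exponent and the order of $P$ in terms of
the valency and a rank.

We use a theorem of Alperin \cite{Alperin}, in the following form: if $V$ is maximal among the abelian
normal subgroups of exponent dividing $p^2$ in a $p$-group $P$, then every element of order $p$
in $P$ that centralises $V$ lies in $V$.

\begin{Theorem} \label{thm:rank}
Let $r$ be the largest rank of an elementary abelian normal subgroup of $P$. Then $P$ has exponent
at most $d^{\,4r}$, and order at most $d^{\,8r^3}$.
\end{Theorem}
\begin{proof}
We may assume that $P \ne 1$, so that $r \ge 1$ and $p \le d$. Let $c = \lfloor \log_p d \rfloor$.
For a $p$-group $Q$ and $i \ge 0$, let $E_i(Q)$ be the subgroup generated by the elements of order $p$
that are $p^i$-th powers in $Q$. A subgroup $Q$ of index at most $d$ in $P$ contains the $p^c$-th power of
every element of $P$, and so
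$$
E_{i+c}(P) \le E_i(Q) \le E_i(P).
$$

Suppose that $E_{i+c}(P) = E_i(P)$. Taking $Q$ to be $P_w$ and then $g_w^{-1}P_wg_w$, we find that $g_w$
normalises $E_i(P)$, for every $w \in \Delta$. Hence $E_i(P) = 1$, by Lemma \ref{lem:sylow}.
In other words, $E_{i+c}(P)$ is a proper subgroup of $E_i(P)$ whenever the latter is non-trivial.

Now take $V$ as in Alperin's theorem. Then $|V| \le p^{2r}$, and so the $p^{2r}$-th power of every
element of $P$ centralises $V$. It follows that $E_{2r}(P) \le V$, and then by the previous paragraph,
$E_{2r+2rc}(P) = 1$. Thus the exponent of $P$ is at most $p^{2r(1+c)} \le d^{\,4r}$.

Finally, let $M$ be a maximal abelian normal subgroup of $P$. Then $M$ can be generated by $r$
elements, and so $|M| \le d^{\,4r^2}$. Also $M$ is its own centraliser in $P$, and therefore
$|P| \le |M|\,|\Aut(M)| \le |M|^{r+1} \le d^{\,8r^3}$.
\end{proof}

\begin{Corollary}
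If $G_v$ has no elementary abelian subgroup of rank greater than $r$, then $|G_v| \le d^{\,8dr^3}$.
\end{Corollary}

\section{Lamplighter products}
\label{sec:products}

In this section we prepare the examples that attain the bounds of Section \ref{sec:upper}.
Arc-types were added together in \cite{CPZ} by means of Cartesian products, but these give direct
products of stabilisers, and so do not increase the height. Instead we use the well-known
lamplighter graphs, with lamps either on the vertices (see \cite{Erschler}) or on the edges
(compare \cite{LNW}). These give wreath products.

Call a non-trivial soluble group \emph{layered} if each of its layers is a $2$-group or a $3$-group.
The \emph{pattern} of a layered group is the sequence of the corresponding primes, starting with the
first layer. The length of the pattern is the height.

\begin{Lemma} \label{lem:wreath}
Let $M$ be a layered group whose pattern ends with $2$, and let $Q$ be a layered permutation group
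on a set $\Omega$, whose pattern begins with $3$. Then $M \Wr_\Omega Q$ is layered, and its pattern
is that of $M$ followed by that of $Q$.
\end{Lemma}
\begin{proof}
Let $B = M^\Omega$ be the base group, and let $F$ be the Fitting subgroup of $M \Wr_\Omega Q$.
Then $F \cap B = F_1(M)^\Omega$, and so by induction on $h(M)$ it suffices to show that $F \le B$.
Note that every element outside $B$ moves some direct factor of $B$.
If $M$ is not nilpotent, then $F$ centralises the non-trivial group
$B/(F \cap B) = (M/F_1(M))^\Omega$, and so $F \le B$.
Otherwise $M$ is a $2$-group. The Sylow $3$-subgroup of $F$ then centralises $B$, and so is trivial.
Hence $FB/B$ is a normal $2$-subgroup of $Q$, which is trivial because $F_1(Q)$ is a $3$-group.
\end{proof}

Let $X$ and $Y$ be connected graphs, with vertex-transitive groups of automorphisms $G$ and $J$
respectively, and fix $x \in V(X)$ and $y \in V(Y)$.

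The graph $X \wr Y$ has as its vertices all pairs $(f,z)$ with $f \colon V(Y) \to V(X)$ and
$z \in V(Y)$, and it has edges of two kinds:
\begin{itemize}
\item[(a)] an edge from $(f,z)$ to $(f,z')$ whenever $z$ and $z'$ are adjacent in $Y$;
\item[(b)] an edge from $(f,z)$ to $(f',z)$ whenever $f(z)$ and $f'(z)$ are adjacent in $X$, and $f$ and
$f'$ agree at all other vertices of $Y$.
\end{itemize}

\begin{Lemma} \label{lem:vertexlamps}
The graph $X \wr Y$ is connected, and $G \Wr_{V(Y)} J$ is a vertex-transitive group of automorphisms
of it, with vertex-stabiliser $G_x \Wr_{V(Y)} J_y$. The arc-type of this group is the sum of the
arc-types of $G$ and $J$.
\end{Lemma}
\begin{proof}
Edges of kind (a) allow $z$ to be moved anywhere, and edges of kind (b) allow $f(z)$ to be changed
arbitrarily, and so the graph is connected. The natural action of the wreath product on the pairs
$(f,z)$ is faithful and transitive, and preserves both kinds of edges.
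The stabiliser of $(f,y)$ is as stated when $f$ is the constant function with value $x$.

Since the base group is transitive on the functions $f$, the orbits on arcs of kind (a) correspond
to the orbits of $J$ on the arcs $(z,z')$ of $Y$. Similarly, since $J$ is transitive on $V(Y)$ and $G$ is
transitive on $V(X)$, the orbits on arcs of kind (b) correspond to the orbits of $G$ on the arcs
$(f(z),f'(z))$ of $X$. These correspondences preserve the pairing, and the number of arcs at a vertex.
\end{proof}

The graph $X \star Y$ has as its vertices all pairs $(f,z)$ with $f \colon E(Y) \to V(X)$ and
$z \in V(Y)$. Here $(f,z)$ is adjacent to $(f',z')$ whenever $e = \{z,z'\}$ is an edge of $Y$,
the vertices $f(e)$ and $f'(e)$ are adjacent in $X$, and $f$ and $f'$ agree on all other edges of $Y$.

\begin{Lemma} \label{lem:edgelamps}
Suppose that $G$ and $J$ are arc-transitive, that $X$ and $Y$ have valencies $m$ and $n$, and that $G_x$
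acts faithfully on the set $S$ of vertices of $X$ that can be reached from $x$ by a walk of even length.
Then there is a connected graph of valency $mn$ with an arc-transitive group of automorphisms
whose vertex-stabiliser is isomorphic to $G_x \Wr_{E(Y)} J_y$.
\end{Lemma}
\begin{proof}
The graph $X \star Y$ has valency $mn$. The group $G \Wr_{E(Y)} J$ is transitive on its arcs, because
$J$ is transitive on the arcs of $Y$, and the base group is transitive on the arcs that lie over a given
arc of $Y$. Let $f_0$ be the constant function with value $x$, and let $Z$ be the component containing
$(f_0,y)$. Then the setwise stabiliser of $Z$ is arc-transitive on $Z$, and contains the stabiliser
$G_x \Wr_{E(Y)} J_y$ of $(f_0,y)$. It remains to show that the latter acts faithfully on $Z$.

The component $Z$ contains a vertex over every vertex of $Y$, and so an element that acts trivially on $Z$
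lies in the base group. Next, let $e \in E(Y)$. Starting from $(f_0,y)$, we can follow a path in $Y$ that
avoids $e$ and leads to one end of $e$, then cross $e$ an even number of times, and then return along
the same path, undoing the changes made on the way out. Hence $Z$ contains every vertex $(f,y)$ for which
$f(e) \in S$ and $f$ agrees with $f_0$ elsewhere. An element of the base group that fixes all of these
has trivial $e$-coordinate, since $G_x$ is faithful on $S$.
\end{proof}

As building blocks, we use the complete graphs $K_2$ and $K_3$ with their full automorphism groups,
and the point-line incidence graph $\Gamma_q$ of the projective plane of order $q$, for $q = 2$ and $3$.
The collineations and dualities of the plane form an arc-transitive group on $\Gamma_q$.
The stabiliser of a point is isomorphic to ${\rm AGL}(2,q)$, and acts faithfully on the set of points.
The layers of ${\rm AGL}(2,2) \cong S_4$ are $C_2^{\,2}$, $C_3$ and $C_2$, and those of ${\rm AGL}(2,3)$ are
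$C_3^{\,2}$, $Q_8$, $C_3$ and $C_2$. These examples are listed in Table \ref{table:blocks}.

\begin{table}[h]
\begin{center}
\begin{tabular}{|l|c|l|l|}
\hline
Graph & Valency & Stabiliser & Pattern \\ \hline
$K_2$ & $1$ & trivial & \\ \hline
$K_3$ & $2$ & $C_2$ & $(2)$ \\ \hline
$\Gamma_2$ & $3$ & ${\rm AGL}(2,2)$ & $(2,3,2)$ \\ \hline
$\Gamma_3$ & $4$ & ${\rm AGL}(2,3)$ & $(3,2,3,2)$ \\ \hline
\end{tabular}
\caption{The building blocks}
\label{table:blocks}
\end{center}
\end{table}

\begin{Lemma} \label{lem:powers}
For all positive integers $a_1,\dots,a_t$, there is a connected graph with a vertex-transitive group of
automorphisms of arc-type $4^{a_1} + \dots + 4^{a_t}$, whose vertex-stabiliser is layered, with pattern
$(3,2,\dots,3,2)$ of length $4(a_1+\dots+a_t)$.
\end{Lemma}
\begin{proof}
For $t = 1$ we use induction on $a_1$, starting with $\Gamma_3$. Given an example $Y$ of valency $4^a$,
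with group $J$, we apply Lemma \ref{lem:edgelamps} with $X = \Gamma_3$.
This gives a graph of valency $4^{a+1}$, with stabiliser ${\rm AGL}(2,3) \Wr_{E(Y)} J_y$.
Since $Y$ has valency greater than $1$, the group $J_y$ is faithful on $E(Y)$, and so the pattern is as
required by Lemma \ref{lem:wreath}. The general case follows by induction on $t$, using
Lemmas \ref{lem:vertexlamps} and \ref{lem:wreath}.
\end{proof}

\section{Realisability}
\label{sec:realise}

The groups constructed in the previous section need not be the full automorphism groups of their graphs.
This can be remedied by a recent theorem of Spiga \cite[Theorem 1.1]{SpigaCover}: if $X$ is a connected
graph of minimum valency at least $3$, and $G \le \Aut(X)$, then $X$ has a finite connected regular cover
whose full automorphism group is the lift of $G$. When $G$ is vertex-transitive, its lift is
vertex-transitive too, with the same arc-type and with isomorphic vertex-stabilisers.

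\begin{Theorem} \label{thm:sharp}
Let $a_1,\dots,a_t$ be positive integers. Then the largest height of $\Aut(X)_v$, over all connected
vertex-transitive graphs $X$ with arc-type $4^{a_1} + \dots + 4^{a_t}$, is $4(a_1+\dots+a_t)$.
In particular, for every $d = 4^a$ with $a \ge 1$, there is a connected arc-transitive graph of valency $d$
whose vertex-stabiliser has height $2\log_2 d$.
\end{Theorem}
\begin{proof}
The upper bound is Corollary \ref{cor:arctype}, and the examples are obtained by applying Spiga's theorem
to those in Lemma \ref{lem:powers}.
\end{proof}

It follows that the constant $2$ in Theorem \ref{thm:index} cannot be reduced either.

\begin{Theorem} \label{thm:main}
Let $d$ be a positive integer. Then the largest generalised Fitting height of $\Aut(X)_v$, over all
connected vertex-transitive graphs $X$ of valency $d$, is equal to $d$ if $d \equiv 0$ or $3$ {\rm mod} $4$,
and to $d-1$ if $d \equiv 1$ or $2$ {\rm mod} $4$. In every case it is attained by a graph whose
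vertex-stabiliser is soluble.
\end{Theorem}
\begin{proof}
The upper bounds are given by Corollaries \ref{cor:arctype} and \ref{cor:equality}.
For $d = 1$ and $d = 2$ they are attained by $K_2$ and $K_3$. For $d \ge 3$, by Spiga's theorem it is enough to
find a vertex-transitive group of automorphisms with a suitable stabiliser, and for $d = 3$ we can
take the group of $\Gamma_2$.

Now let $d = 4t+b$, where $t \ge 1$ and $0 \le b \le 3$. Let $Y$ be the graph given by Lemma \ref{lem:powers}
for the arc-type $4+\dots+4$ with $t$ summands. Its stabiliser has pattern $(3,2,\dots,3,2)$ of length $4t$,
which settles the case $b = 0$. For $b = 1$, $2$ and $3$, we take $K_2 \wr Y$, $K_3 \wr Y$ and
$\Gamma_2 \wr Y$, respectively. By Lemmas \ref{lem:vertexlamps} and \ref{lem:wreath}, these graphs have
valency $d$, and admit vertex-transitive groups with soluble stabilisers of heights
$4t = d-1$, $\,4t+1 = d-1$ and $4t+3 = d$.
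\end{proof}

\end{document}
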